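\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\hh}{\mathsf h}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp generalized Erd\H{o}s-Tur\'an inequalities]{Sharp generalized Erd\H{o}s-Tur\'an inequalities:\\ all exponents and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shu and Wang extended the Erd\H{o}s-Tur\'an inequality to the torus $\bT^d$ by bounding the Wasserstein-infinity distance from a probability measure $\rho$ to the uniform distribution in terms of the $L^p$-norm of its Riesz potential $W_s*\rho$. We determine the exact order of this bound for every $d\ge1$, $s<d$ and $1\le p\le\infty$, including all logarithmic factors. We then turn to the one-sided height $-\inf W_s*\rho$ of the original inequality. For the whole range $d-2\le s<d$ we find the optimal constant, for all measures when $d=1$ and for all measures of small height when $d\ge2$. The extremal configuration is a point mass inside a spherical hole. The case $d=1$, $s=0$ gives a short proof of the Erd\H{o}s-Tur\'an inequality with the sharp constant $\sqrt2$.
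\end{abstract}

\noindent\textbf{Keywords.} Erd\H{o}s-Tur\'an inequality, Wasserstein distance, Riesz potential, optimal constant, fractional Laplacian, stability

\section{Introduction}
\subsection{Main Theorems}
A theorem of Erd\H{o}s and Tur\'an \cite{ET} from 1950 says that a polynomial which is not too large on the unit circle has roots with nearly equidistributed arguments. For a probability measure $\rho$ on $\bT=\R/\Z$ and $W_{\log}(x)=-\log|2\sin\pi x|$, its potential theoretic form is
\begin{equation}\label{ET}
\mathcal D[\rho]\le C\,\cH[\rho]^{1/2},\qquad \mathcal D[\rho]=\sup_I\,(\rho(I)-|I|),\quad \cH[\rho]=-\operatorname{ess\,inf}W_{\log}*\rho,
\end{equation}
where $I$ ranges over arcs. Shu and Wang \cite{SW1} proved \eqref{ET} with $C=\sqrt2$, which is optimal by examples of Amoroso and Mignotte \cite{AM}.

In \cite{SW2} Shu and Wang passed to the set $\cM$ of probability measures on $\bT^d$. They replaced $W_{\log}$ by the periodized Riesz potential $W_s$, $s<d$, given by
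\[
\hat W_s(k)=|k|^{s-d}\quad(0\ne k\in\Z^d),\qquad \hat W_s(0)=0 .
\]
They replaced $\mathcal D[\rho]$ by the Wasserstein-infinity distance $d_\infty(\rho,1)$, the least $r$ for which $\rho$ can be transported to Lebesgue measure with all displacements at most $r$. For $d=1$ one has $W_0=2W_{\log}$ and $\mathcal D[\rho]=2d_\infty(\rho,1)$, see \cite{Gr}.

The main theorem of \cite{SW2} bounds $d_\infty(\rho,1)$ in terms of $\|W_s*\rho\|_{L^p}$ when $1\le p\le d$, and when $d=1$, $p<\infty$. Sharpness is shown there for $0<s<d$, apart from the case $d=1$, $s=1/p$. The range $p>d\ge2$ and the sharpness for $s\le0$ are left open. Our first theorem covers all parameters.

\begin{theorem}\label{thm1}
Let $d\ge1$, $s<d$, $1\le p\le\infty$ and $\kappa=d+d/p-s$. For $0<\eta\le1/2$ put
\[
\Omega(\eta)=\sup\{d_\infty(\rho,1):\rho\in\cM,\ \|W_s*\rho\|_{L^p}\le\eta\}.
\]
\begin{enumerate}
\item[(i)] If $\kappa>1$, then $\Omega(\eta)\asymp\eta^{1/\kappa}$.
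\item[(ii)] If $\kappa<1$, then $\Omega(\eta)\asymp\eta$.
\item[(iii)] Let $\kappa=1$.
\begin{enumerate}
\item[(a)] If $d\ge2$ and $p<\infty$, then $\Omega(\eta)\asymp\eta$.
\item[(b)] If $d=1$ or $p=\infty$, then $\Omega(\eta)\asymp\eta|\log\eta|^{1-1/p}$.
\end{enumerate}
\end{enumerate}
The implied constants depend only on $d$, $s$ and $p$.
\end{theorem}

The direct analogue of the height in \eqref{ET} is $\cH_s[\rho]=-\operatorname{ess\,inf}W_s*\rho$. Since $W_s*\rho$ has mean zero, $\|W_s*\rho\|_{L^1}\le2\cH_s[\rho]$, and therefore $d_\infty(\rho,1)^{2d-s}\lesssim\cH_s[\rho]$. Our second theorem gives the best constant in this inequality, from the Coulomb potential $s=d-2$ up to $s=d$. Write $\alpha=d-s$, let $\omega_d$ be the volume of the unit ball, and set
\begin{equation}\label{K}
\gamma=\frac{\Gamma(\frac d2)}{2^\alpha\,\Gamma(1+\frac\alpha2)\Gamma(\frac{d+\alpha}2)},\qquad
\theta=\bigg(\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(1+\frac d2)\Gamma(\frac\alpha2)}\bigg)^{1/d},\qquad
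K=\frac{d}{d+\alpha}\,\omega_d\,\gamma\,\theta^\alpha .
\end{equation}

\begin{theorem}\label{thm2}
Let $d-2\le s<d$ and $\rho\in\cM$.
\begin{enumerate}
\item[(i)] If $d=1$, then $(2\pi)^\alpha K\,d_\infty(\rho,1)^{1+\alpha}\le\cH_s[\rho]$.
\item[(ii)] If $d\ge2$, there is $r_0>0$, depending only on $d$, such that
\[
(2\pi)^\alpha K\,\min\{d_\infty(\rho,1),r_0\}^{d+\alpha}\le\cH_s[\rho].
\]
\item[(iii)] The constant $K$ cannot be increased in \textnormal{(i)} or \textnormal{(ii)}, even for measures with $d_\infty(\rho,1)$ arbitrarily small.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$ and $s=0$ we have $K=2/\pi$, and (i) is \eqref{ET} with $C=\sqrt2$. For $s=d-2$ we have $K=\omega_d/(2d+4)$, and equality holds in (ii) for $\rho=1-\chi_{B(0;r)}+\omega_dr^d\delta_0$ with $r\le r_0$.
\end{remark}

\begin{remark}
The cutoff $r_0$ cannot be dropped in general. Take $d=2$, $s=0$, $\rho=\delta_0$, and let $p_t$ be the heat kernel of $\bT$. Then
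\[
(2\pi)^{-2}\cH_0[\delta_0]=\int_0^\infty\big(1-p_t(\tfrac12)^2\big)\rd t\le2\int_0^\infty\big(1-p_t(\tfrac12)\big)\rd t=\frac1{12},
\]
whereas $Kd_\infty(\delta_0,1)^4=\pi/32>1/12$. We do not determine the largest admissible $r_0$, the best constant for $s<d-2$, or the best constants in Theorem \ref{thm1}.
\end{remark}

We now describe related work. Sodin and Tsirelson \cite{ST}, using a lemma of Laczkovich \cite{La}, bound $d_\infty$ by the size of a vector field with divergence $\rho-1$. They deduce the upper bound in Theorem \ref{thm1} for $p=\infty$, $s=d-2$. The upper bounds in (i), (ii) and (iii)(b) can also be obtained from their theorem and a kernel estimate, and our proof of them has the same structure. Other bounds for $d_\infty$, under lower bounds on the measure, are in \cite{BC} and \cite[Lemma 2]{COPW}. The absence of a logarithm in (iii)(a) is a phenomenon of Bourgain-Brezis type \cite{BB}; the Sobolev inequality behind it is known on $\R^d$ \cite{SSV,Sp}. To our knowledge, the only case of Theorem \ref{thm2} known before is $d=1$, $s=0$, proved in \cite{SW1} by a detailed analysis of energy minimizers.

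\subsection{Application on Stability of Energy Minimizers}
The uniform distribution minimizes the Riesz energy $\mathcal E_s[\rho]=\frac12\sum_{k\ne0}|k|^{s-d}|\hat\rho(k)|^2$. As observed in \cite{SW2}, this energy equals $\frac12\|W_{(d+s)/2}*\rho\|_{L^2}^2$. Theorem \ref{thm1} with $p=2$ therefore shows that the stability estimates of \cite{SW2} for $\mathcal E_s$ are optimal for every $s<d$, including their logarithmic factor.

\begin{corollary}
For $0<\eta\le1/8$,
\[
\sup\{d_\infty(\rho,1):\mathcal E_s[\rho]\le\eta\}\asymp
\begin{cases}
\eta^{1/(2d-s)},& d\ge2\text{ or }s<0,\\
(\eta|\log\eta|)^{1/2},& d=1,\ s=0,\\
\eta^{1/2},& d=1,\ 0<s<1.
\end{cases}
\]
\end{corollary}

\subsection{Method}
\subsubsection{Parallel sets}
If $d_\infty(\rho,1)>r$, then some set $S$ carries more mass than the volume of its $r$-neighborhood. A monotonicity property of the level sets of distance functions turns this into a bound for $d_\infty$ by the norm dual to $\|\nabla g\|_{L^1}$. Theorem \ref{thm1} follows by mollification.

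\subsubsection{One-sided test functions}
As in \cite{So,CDF,SW2}, we integrate $\rho-1$ against a test function $\phi$. The height is one-sided, so we only need an upper bound on $(-\Delta)^{\alpha/2}\phi$. For $\alpha\le2$ such a bound survives taking suprema. We use the supremum over $y\in S$ of the translates by $y$ of $(R^2-|x|^2)_+^{\alpha/2}$. The Brunn-Minkowski inequality then shows that a point is the worst bounded set $S$. This settles $d=1$.

\subsubsection{Holes}
For $d\ge2$ the set $S$ may instead be the complement of a bounded hole, and then this test function can be too weak. We treat holes by test functions with $\Delta w\le2d$, and transfer the result from $\alpha=2$ to $\alpha<2$ through spherical means. This case is not extremal, and explicit numerical estimates are enough for it.

\subsection{Notations}
We write $\Lambda^\alpha=(-\Delta)^{\alpha/2}$, with symbol $(2\pi|k|)^\alpha$, so that $\Lambda^\alpha(W_s*\rho)=(2\pi)^\alpha(\rho-1)$. For a set $S$ we put $S_r=\{x:\dist(x,S)<r\}$, and $S_r^c$ is the complement of $S_r$. We fix a smooth radial probability density $\psi$ supported in $B(0;1)$, and $\psi_\epsilon$ is the periodization of $\epsilon^{-d}\psi(\cdot/\epsilon)$. The exponent conjugate to $p$ is $q$. On $\bT^d$, $|x|$ is the distance to $0$.

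\section{Wasserstein-infinity distance and parallel sets}
We use the following form of Strassen's theorem \cite{St}, proved in \cite[Section 2]{SW2}:
\begin{equation}\label{Hall}
d_\infty(\rho,1)=\sup\{r:\rho(S)>|S_r|\text{ for some measurable }S\subseteq\bT^d\}.
\end{equation}

\begin{lemma}\label{lemST}
If $0<r<d_\infty(\rho,1)$, there are nonempty closed sets $S,T$ with
\[
T=S_r^c,\qquad S=T_r^c,\qquad \rho(S)>|S_r|,\qquad \rho(T_r)<|T|.
\]
\end{lemma}
\begin{proof}
Take $S$ with $\rho(S)>|S_r|$ and put $T=S_r^c$. Replacing $S$ by the larger set $T_r^c$ does not change $S_r$. The last inequality follows by taking complements.
\end{proof}

The next fact goes back to Kneser \cite{Kn}.

\begin{lemma}\label{lemKn}
Let $\zeta$ be the distance to a nonempty closed subset of $\bT^d$. Then $\Delta\zeta^2\le2d$ in the sense of distributions. Moreover $|\{t_1<\zeta<t_2\}|=\int_{t_1}^{t_2}P(t)\rd t$ for $0\le t_1<t_2$, where $t^{1-d}P(t)$ is nonincreasing and left-continuous.
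\end{lemma}
\begin{proof}
On $\R^d$ the function $\zeta^2-|x|^2$ is an infimum of affine functions, so $\Delta\zeta^2\le2d$. Since $|\nabla\zeta|=1$ a.e.\ on $\{\zeta>0\}$, the coarea formula gives a density $P$. Test $\Delta\zeta^2\le2d$ against $f(\zeta)$ with $0\le f\in C_c^\infty(0,\infty)$. This gives $-\int tf'P\le d\int fP$, that is, $(t^{1-d}P)'\le0$. We take the left-continuous representative.
\end{proof}

The following is a version of the upper bound of \cite{ST} with an explicit constant.

\begin{lemma}\label{lemN}
For every $\rho\in\cM$,
\[
d_\infty(\rho,1)\le d\cdot\sup\Big\{\int g\rd(1-\rho): g\text{ Lipschitz},\ \|\nabla g\|_{L^1}\le1\Big\}.
\]
\end{lemma}
\begin{proof}
Let $0<t<r<d_\infty(\rho,1)$. Take $T$ from Lemma \ref{lemST} and apply Lemma \ref{lemKn} to $\zeta=\dist(\cdot,T)$. The function $g=\min\{1,(r-\zeta)_+/(r-t)\}$ is nonconstant, and
\[
\int g\rd(1-\rho)\ge|T_t|-|T|\ge\frac td P(t),\qquad
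\|\nabla g\|_{L^1}=\frac1{r-t}\int_t^rP\le\Big(\frac rt\Big)^{d-1}P(t).
\]
Divide, and let $t$ and $r$ increase to $d_\infty(\rho,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}, the upper bounds}

\begin{lemma}\label{lemker}
Let $0<\epsilon<1$ and let $g$ be Lipschitz with $\|\nabla g\|_{L^1}\le1$. Then
\[
\|\Lambda^\alpha(\psi_\epsilon*g)\|_{L^q}\lesssim
\begin{cases}
\epsilon^{1-\kappa}&\text{in case \textnormal{(i)}},\\
1&\text{in cases \textnormal{(ii)} and \textnormal{(iii)(a)}},\\
(1+|\log\epsilon|)^{1/q}&\text{in case \textnormal{(iii)(b)}}.
\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\Lambda^\alpha(\psi_\epsilon*g)=\sum_jF_j*\partial_jg$, where
\[
\hat F_j(k)=-i(2\pi)^{\alpha-1}k_j|k|^{\alpha-2}\hat\psi(\epsilon k)\quad(k\ne0),\qquad\hat F_j(0)=0 .
\]
Split this symbol smoothly into pieces supported where $|k|\asymp N$, for $N=1,2,4,\dots$. By integration by parts and Poisson summation, for every $\ell$ the $N$-th piece of $F_j$ is bounded by
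\[
C_\ell\,N^{d+\alpha-1}(1+\epsilon N)^{-\ell}(1+N|x|)^{-\ell}.
\]
As $d+\alpha-1>0$, summation gives $|F_j(x)|\lesssim(\epsilon+|x|)^{-(d+\alpha-1)}$. Since $d+\alpha-1-d/q=\kappa-1$, Young's inequality proves every case except (iii)(a).

In case (iii)(a) we have $\alpha=1-d/p\in(0,1)$ and $1/q-\alpha=(d-1)/p>0$. We use the coarea formula, as in \cite{Sp}. Put $f=\psi_\epsilon*g$ and $E_t=\{f>t\}$. Let $P_t$ be the perimeter of $E_t$ and $v_t=\min\{|E_t|,|E_t^c|\}$. By the layer cake formula,
\[
\|f(\cdot+y)-f\|_{L^q}\le\int_\R|E_t\,\triangle\,(E_t-y)|^{1/q}\rd t\le\int_\R\min\{2v_t,|y|P_t\}^{1/q}\rd t .
\]
The singular integral formula for $\Lambda^\alpha$ now gives
\[
\|\Lambda^\alpha f\|_{L^q}\lesssim\int_{\R^d}\frac{\|f(\cdot+y)-f\|_{L^q}}{|y|^{d+\alpha}}\rd y\lesssim\int_\R v_t^{(d-1)/p}P_t^\alpha\rd t .
\]
The isoperimetric inequality $v_t^{(d-1)/d}\lesssim P_t$ on $\bT^d$ bounds the last integral by a multiple of $\int P_t\rd t=\|\nabla f\|_{L^1}\le1$.
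\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, upper bounds]
Let $\|W_s*\rho\|_{L^p}\le\eta$. We have $d_\infty(\rho,\psi_\epsilon*\rho)\le\epsilon$ and
\[
\int g\rd(\psi_\epsilon*\rho-1)=(2\pi)^{-\alpha}\int(W_s*\rho)\,\Lambda^\alpha(\psi_\epsilon*g)\rd x .
\]
Lemma \ref{lemN}, applied to $\psi_\epsilon*\rho$, therefore gives
\[
d_\infty(\rho,1)\lesssim\epsilon+\eta\sup_{\|\nabla g\|_{L^1}\le1}\|\Lambda^\alpha(\psi_\epsilon*g)\|_{L^q}.
\]
Apply Lemma \ref{lemker} with $\epsilon=\eta^{1/\kappa}$ if $\kappa>1$, and with $\epsilon=\eta$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm2}, the case $d=1$}\label{sec4}
In this section and the next, $0<\alpha\le2$ and
\[
n=d/2,\qquad\sigma=\alpha/2,\qquad\tau=1-\sigma,\qquad H=(2\pi)^{-\alpha}\cH_s[\rho].
\]
Note that $\theta\le1$, because $\Gamma(n+\sigma)/\Gamma(\sigma)$ increases with $\sigma$. The function $u=(2\pi)^{-\alpha}W_s*\rho+H$ satisfies $u\ge0$, $\int u=H$ and $\Lambda^\alpha u=\rho-1$. Hence, for smooth $\phi$,
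\begin{equation}\label{test}
\int\phi\rd(\rho-1)=\int u\,\Lambda^\alpha\phi\rd x\le H\sup\Lambda^\alpha\phi .
\end{equation}

Put $\phi_R(x)=\gamma(R^2-|x|^2)_+^{\sigma}$ on $\R^d$. By a theorem of Getoor \cite{Ge}, $\phi_R(x)$ is the expected exit time from $B(0;R)$ of the process with generator $-\Lambda^\alpha$ started at $x$. The Markov property gives
\begin{equation}\label{Markov}
\phi_R\le t+e^{-t\Lambda^\alpha}\phi_R\qquad\text{on }\R^d,\text{ for all }t>0 .
\end{equation}
We also regard $\phi_R$ as a function of $|x|$. The next two lemmas hold in every dimension.

\begin{lemma}\label{lemdist}
Let $S\subseteq\bT^d$ be nonempty and closed with $\rho(S)\ge|S_r|$, and let $\zeta=\dist(\cdot,S)$. For $0<R\le r$,
\begin{equation}\label{dist}
H\ge\int_{S_r}\big(\phi_R(0)-\phi_R(\zeta)\big)\rd x .
\end{equation}
In particular, $H\ge Kr^{d+\alpha}$ provided that
\begin{equation}\label{layers}
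|S_r\setminus S_t|\ge\omega_d(r^d-t^d)\qquad\text{for }0<t<r .
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi=\phi_R(\zeta)$ is the supremum of $\phi_R(\cdot-y)$ over $y$ in the periodic lift of $S$. The operator $e^{-t\Lambda^\alpha}$ is convolution with a probability density. Hence $\phi$ satisfies \eqref{Markov}, and so does $\psi_\epsilon*\phi$. Letting $t\to0$ gives $\Lambda^\alpha(\psi_\epsilon*\phi)\le1$. By \eqref{test} and $\epsilon\to0$,
\[
H\ge\int\phi\rd(\rho-1)\ge\phi_R(0)\,|S_r|-\int_{S_r}\phi\rd x,
\]
which is \eqref{dist}.

The right side of \eqref{dist} equals $\int_0^R|\phi_R'(t)|\,|S_r\setminus S_t|\rd t$. Under \eqref{layers} it is at least
\[
\int_{B(0;r)\subset\R^d}\big(\phi_R(0)-\phi_R\big)\rd x=\gamma\omega_d\Big(R^\alpha r^d-\frac{\sigma}{n+\sigma}\,\theta^{-d}R^{d+\alpha}\Big).
\]
For $R=\theta r$ this is $Kr^{d+\alpha}$.
\end{proof}

We call a set $F=\bigcup_{i=1}^d\{x\in\bT^d:x_i=c_i\}$ a \emph{cut}. A cut is connected, and we identify its complement with an open unit cube in $\R^d$.

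\begin{lemma}\label{lemcut}
Let $r,S,T$ be as in Lemma \ref{lemST}. If $T$ contains a cut, then $H\ge Kr^{d+\alpha}$.
\end{lemma}
\begin{proof}
The set $S_r$ lies in the open cube, so for $t\le r$ the set $S_t$ is the Euclidean $t$-neighborhood of $S$. We have $|S_t|\ge\omega_dt^d$, and the Brunn-Minkowski inequality gives $|S_r|^{1/d}\ge|S_t|^{1/d}+\omega_d^{1/d}(r-t)$. These two bounds imply \eqref{layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
For $d=1$ every point of $T$ is a cut. Hence $H\ge Kr^{1+\alpha}$ for all $r<d_\infty(\rho,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}, the case $d\ge2$}
Let $r<d_\infty(\rho,1)$ with $r\le r_0$. Take $S,T$ from Lemma \ref{lemST} and put $\zeta=\dist(\cdot,S)$. We assume $H<Kr^{d+\alpha}$ and derive a contradiction. The number $r_0\le4^{-d-3}$ will be decreased finitely many times. All $O$-constants depend only on $d$.

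\subsection{Localization}
Let $x_1,\dots,x_N$ be a maximal $r/2$-separated subset of $\{\zeta=r/2\}$. The balls $B(x_i;r/4)$ are disjoint, and $r/4<\zeta<r$ on them. Thus \eqref{dist} with $R=r/4$ gives $H\ge N\gamma\omega_d(r/4)^{d+\alpha}$. Since $K\le\gamma\omega_d$, we get $N<4^{d+2}$.

Let $Z=(S\cup T)^c=S_r\cap T_r$. A ball of radius $r$ centered in $Z$ meets both $S$ and $T$, so it meets $\{\zeta=r/2\}$. Hence $Z\subseteq\bigcup_iB(x_i;3r/2)$. As $3rN<1$, no coordinate projection of $Z$ is onto, so some cut misses $Z$. Being connected, this cut lies in $S$ or in $T$. By Lemma \ref{lemcut} it lies in $S$. Therefore $T_r$ is contained in an open cube, and we may treat it as a subset of $\R^d$.

We now dilate by $1/r$ and normalize $\rho$ to have mean density $1$ on $X=\R^d/r^{-1}\Z^d$. Keeping the same letters, we have \eqref{test} on $X$, and
\[
H<K,\qquad T=\{\zeta\ge1\},\qquad T_1=\{\zeta>0\},\qquad\rho(T_1)<|T|,\qquad|Z|=O(1).
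\]
Define $a>0$ and $V$ by
\[
|T|=\omega_da^d,\qquad V(t)=\omega_d^{-1}|\{t\le\zeta<1\}|\quad(0<t\le1).
\]
The set $\{\zeta\ge t\}$ contains the $(t'-t)$-neighborhood of $\{\zeta\ge t'\}$. By the Brunn-Minkowski inequality,
\begin{equation}\label{BM}
(a^d+V(t))^{1/d}\ge(a^d+V(t'))^{1/d}+t'-t\qquad(0<t<t'\le1).
\end{equation}
In particular $V\ge V_a$, where $V_a(t)=(a+1-t)^d-a^d$.

\subsection{From the Laplacian to the fractional Laplacian}
Let $\cA_tw(x)$ be the mean of a periodic function $w$ over the sphere of radius $t$ about $x$ in $\R^d$. Put
\[
Q[w]=\frac{d+2}{d\,\omega_d}\int_Xw\rd(1-\rho),\qquad
L[w]=\sup w_-+\sup_x\,2\sigma\int_1^\infty\cA_tw_+(x)\frac{\rd t}{t^{1+2\sigma}} .
\]
The quantity $L[w]$ does not increase when $w$ is replaced by an average of its translates, or by $\min\{w,M\}$ with $M\ge0$. Let $\hh(x)=\sum_{j\ge1}(\frac1j-\frac1{j+x})$ be the harmonic number, so that $\hh(2)=\frac32$, $\hh(\frac52)>1.68$ and $\hh(3)=\frac{11}6$. Set
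\[
L_*=\tau\,\frac n{n+1}+\sigma\,\frac{\hh(n+1)-1}n .
\]
Then $\sigma+\tau L_*\ge\sigma+\tau^2/2\ge1/2$, and $L_*=1/2$ when $d=2$.

\begin{lemma}\label{lemT}
If $w$ is continuous on $X$, $\Delta w\le2d$ and $Q[w]\ge0$, then
\[
\frac HK\ge Q[w]\,\frac{\sigma+\tau L_*}{\sigma+\tau L[w]} .
\]
\end{lemma}
\begin{proof}
By mollification we may assume that $w$ is smooth. For $\sigma=1$ the claim is \eqref{test} with $\phi=-w$. For $\sigma<1$, the singular integral formula in polar coordinates reads
\[
-\Lambda^\alpha w=\frac{2\sigma4^\sigma\Gamma(n+\sigma)}{\Gamma(n)\Gamma(1-\sigma)}\int_0^\infty(\cA_tw-w)\frac{\rd t}{t^{1+2\sigma}} .
\]
Since $w-|x|^2$ is superharmonic, $\cA_tw-w\le t^2$. Using this for $t\le1$, we bound the integral by $\frac1{2\tau}+\frac{L[w]}{2\sigma}$. Hence
\[
-\Lambda^\alpha w\le\frac{\sigma+\tau L[w]}{\gamma\,\Gamma(1+\sigma)\Gamma(1+\tau)} .
\]
Now \eqref{test} and \eqref{K} give
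\[
\frac HK\ge\frac{Q[w]}{\sigma+\tau L[w]}\cdot\frac{n+\sigma}{n+1}\,\Gamma(1+\sigma)\Gamma(1+\tau)\,\theta^{-2\sigma}.
\]
The factor after the dot is at least $\sigma+\tau L_*$ by Lemma \ref{lemA1}.
\end{proof}

We need two bounds for $L[w]$. Put $m=\omega_d^{-1}\int_Xw_+$. Then
\begin{align}
L[w]&\le\sup w_-+\frac\sigma n\,m+O(mr^d),\label{L1}\\
L[w]&\le1-(1+m)^{-\sigma/n}+O(mr^d)\qquad\text{if }0\le w\le1.\label{L2}
\end{align}
Indeed, the second term of $L[w]$ is the supremum of $\frac{\sigma}{n\omega_d}\int_{|y|>1}w_+(x+y)|y|^{-d-2\sigma}\rd y$. The period cells other than the one centered at $y=0$ contribute $O(mr^d)$, because $\sigma\sum_{j\ne0}|j|^{-d-2\sigma}=O(1)$. On the central cell, the bound $|y|>1$ gives \eqref{L1}. If $w\le1$, the integral over that cell is at most the integral of $|y|^{-d-2\sigma}$ over $1<|y|^d<1+m$, which gives \eqref{L2}.

Finally, for $A_1,A_2>0$,
\begin{equation}\label{ratio}
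L-L_*\le A_1\sigma-A_2\tau\quad\Longrightarrow\quad\frac{\sigma+\tau L}{\sigma+\tau L_*}\le1+\tau(A_1-A_2\tau)_+\le1+\frac{A_1^2}{4A_2}.
\end{equation}
Here we bounded the denominator below by $\sigma$.

\subsection{Large holes}
\begin{lemma}\label{lemlarge}
If $V\ge V_{a'}$ for some $a'\ge\max\{a,1/2\}$, then $H\ge K$.
\end{lemma}
\begin{proof}
If $a'\ge1$, then $V(t)\ge d(1-t)\ge1-t^d$, and Lemma \ref{lemdist} applies. So let $a'<1$, and take $w=\min\{\zeta^2,1\}$. Then $\Delta w\le2d$ by Lemma \ref{lemKn}. Put
\[
v=\int_0^12tV(t)\rd t,\qquad v(b)=\int_0^12tV_b(t)\rd t=d\int_0^1t^2(b+1-t)^{d-1}\rd t,\qquad Q=\frac{d+2}d\,v .
\]
We have $m=v+a^d$, and $m\le|T_1|/\omega_d=O(1)$. Since $w=0$ on $S$ and $\rho(T_1)<|T|$, we have $Q[w]\ge Q$. Lemma \ref{lemA2} gives $v(\frac12)\ge\frac d{d+2}$, so $Q\ge1$.

For $b\le1$ we have $v'(b)\ge\frac{d(d-1)}3b^{d-2}\ge\frac{d-1}3(b^d)'$. Integrating from $\frac12$ to $a'$ gives $a^d-2^{-d}\le\frac3{d-1}(v-\frac d{d+2})$. Consequently
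\[
m\le m_0+2(Q-1),\qquad m_0=\frac d{d+2}+2^{-d}<1 .
\]
Let $L_0=1-(1+m_0)^{-\sigma/n}$. We claim that $L_0\le L_*-\frac1{7d}$. For $d=2$ this holds because $L_0\le\frac37$. For $d\ge3$ we use $L_0\le\frac\sigma n\log(1+m_0)$ and
\[
\log(1+m_0)+0.1<\hh(n+1)-1 .
\]
The last inequality follows from $\log1.725<0.55$ if $d=3$, and from $\log2+0.1<\frac56$ if $d\ge4$. Thus $L_*-L_0\ge0.1/n$ for $d\ge3$, proving the claim.

The main term in \eqref{L2} has derivative at most $\sigma$ in $m$. For small $r_0$ we therefore get $L[w]\le L_*+2\sigma(Q-1)$. Hence
\[
\sigma+\tau L[w]\le\sigma+\tau L_*+\tfrac12(Q-1)\le Q\,(\sigma+\tau L_*),
\]
and Lemma \ref{lemT} gives $H\ge K$.
\end{proof}

We may therefore assume $a<1/2$. For a parameter $\mu>1$, consider
\[
w(x)=2\int_{|x|}^1(\mu t^{1-d}-t)\rd t .
\]
As a function of $|x|$, it decreases from $+\infty$, vanishes at $1$, has a negative minimum at $\mu^{1/d}$, and vanishes again at some $R>1$. We set $w=0$ for $|x|\ge R$ and regard $w$ as a function on $X$. We have $\Delta w=2d$ for $0<|x|<R$, and the singular parts of $\Delta w$ at $0$ and on $|x|=R$ are negative. Thus $\Delta w\le2d$. Integration by parts gives
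\begin{equation}\label{Im}
I:=\omega_d^{-1}\int w=\mu R^2-\frac{2R^{d+2}}{d+2},\qquad m=\omega_d^{-1}\int w_+=\mu-\frac2{d+2}.
\end{equation}

\subsection{Small holes, the case $d\ge3$}
The function $g=|T|^{-1}w*\chi_T$ is continuous. It satisfies $\Delta g\le2d$, and $g\le0$ on $S$. Choose $M\ge0$ and a set $E$ with $|E|=|T|$ and $\{g>M\}\subseteq E\subseteq\{g_+\ge M\}$. Our test function is $\tilde w=\min\{g,M\}$. It satisfies $\Delta\tilde w\le2d$, $L[\tilde w]\le L[w]$ and
\[
\int\tilde w\rd(1-\rho)\ge\int g-\int(g-M)_+-M|T|=\omega_dI-\int_Eg_+ .
\]
We have $g_+\le|T|^{-1}w_+*\chi_T$, and the right side vanishes outside $T_1$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} in $\R^d$ gives, with $B=B(0;a)$,
\[
\int_Eg_+\le\frac1{|B|}\iint_{B\times B}w_+(x-y)\rd x\rd y=\int w_+(z)\frac{|B\cap(B+z)|}{|B|}\rd z .
\]
The last expression increases with $a$. Denote its value at $a=1/2$ by $\omega_dJ$.

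For $a=1/2$ and $x,y\in B$ we have $w_+(x-y)=w(x-y)$, and
\[
w(z)=|z|^2-1+\frac{2\mu}{d-2}\big(|z|^{2-d}-1\big)\qquad(|z|\le R).
\]
The mean of $|x-y|^2$ over $B\times B$ is $\frac{2d}{d+2}a^2$. By Newton's theorem, the mean of $|x-y|^{2-d}$ is $\frac{2d}{d+2}a^{2-d}$. Therefore
\[
Q[\tilde w]\ge\frac{d+2}d(I-J),\qquad J=\frac{\mu d}{d^2-4}-2^{-d}\Big(\frac{d+4}{2d+4}+\frac{2\mu}{d-2}\Big).
\]
By Lemma \ref{lemT}, it suffices to choose $\mu$ so that, for small $r_0$,
\begin{equation}\label{goal}
\frac{d+2}d(I-J)\ge1.05\ge\frac{\sigma+\tau L[w]}{\sigma+\tau L_*}.
\end{equation}

\smallskip\noindent\textbf{Case 1}: $d=3$. Take $\mu=1.68$, so that $R=1.4$. Then $I>1.141$ and $J=0.5005$, which gives the first inequality in \eqref{goal}. Also $\sup w_-=1+2\mu-3\mu^{2/3}<0.1205$.

For $b\le1\le t$, the proportion of a sphere of radius $t$ lying in a ball of radius $b$ is at most $\frac12(1-\sqrt{1-b^2/t^2})\le(b^2+b^4)/(4t^2)$. Hence one periodic copy of $w_+$ has spherical means at most
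\[
\int_0^1\Big(\frac{2\mu}{b^2}-2b\Big)\frac{b^2+b^4}{4t^2}\rd b=\Big(\frac{2\mu}3-\frac5{24}\Big)t^{-2}<0.912\,t^{-2}.
\]
We use this for the nearest copy. The others contribute $O(r^3)$ to $L[w]$, as in \eqref{L1}. Since $2\sigma\int_1^\infty t^{-3-2\sigma}\rd t=\frac\sigma{1+\sigma}\le\frac{1+\sigma}4$, we obtain
\[
L[w]\le0.121+0.228(1+\sigma),\qquad L_*\ge0.6\,\tau+0.453\,\sigma .
\]
So \eqref{ratio} applies with $A_1=0.124$ and $A_2=0.251$, and bounds the ratio in \eqref{goal} by $1.02$.

\smallskip\noindent\textbf{Case 2}: $d\ge4$. Take $\mu=3/2$. Then
\[
\sup w_-=2\int_1^{\mu^{1/d}}(\mu t^{-d}-1)\,t\rd t\le(\mu-1)(\mu^{2/d}-1)\le\frac1{4n}.
\]
By \eqref{L1} and \eqref{Im},
\[
L[w]-L_*\le\frac\sigma n\Big(\frac{11}4-\hh(n+1)-\frac1{n+1}\Big)-\tau\Big(\frac n{n+1}-\frac1{4n}\Big)+O(r^d).
\]
The function $\hh(x)+1/x$ increases for $x\ge3$, and $n\ge2$. So the right side is at most $\frac7{24}\sigma-\frac{13}{24}\tau+O(r^d)$. By \eqref{ratio}, the ratio in \eqref{goal} is at most $1.04+O(r^d)$.

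It remains to check the first inequality in \eqref{goal}. For $d=4$ we have $R^2=\frac32$, $I=\frac98$ and $J=\frac{35}{96}$, so $\frac32(I-J)>1.14$.

Let $d\ge5$ and $Y=R^d$. The equation $w(R)=0$ reads
\begin{equation}\label{Y}
\int_1^Y\Big(\frac\mu y-1\Big)y^{2/d}\frac{\rd y}y=0 .
\end{equation}
With $5/2$ in place of $Y$, this integral is at most $\mu^{2/d}(0.9-\log\frac52)<0$. Thus $Y<5/2$. Adding a multiple of \eqref{Y}, we find
\begin{align*}
m-I&=\frac2d\int_1^Y(y-\mu)y^{2/d-1}\rd y=\frac2d\int_1^Y(y-\mu)^2y^{2/d-2}\rd y\\
&\le\frac2d\Big(\frac1{24}+\frac13\Big(\frac23\Big)^{3/2}\Big)<0.09 .
\end{align*}
Also $m=\frac d{d+2}+\frac12$ and $J\le\frac{3d}{2(d^2-4)}\le\frac5{14}$. Hence $I-J>\frac d{d+2}+0.05$, which completes \eqref{goal}.

\subsection{Small holes, the case $d=2$}
Let $P$ be the density of Lemma \ref{lemKn} for $\zeta$, and put $\lambda=P(1)/2\pi$ and $\beta=a^2/\lambda$. Since $V(t)\ge2a(1-t)$ and $P$ is left-continuous, $\lambda\ge a$. So $\beta\le\lambda$. The monotonicity of $P(t)/t$ gives
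\begin{equation}\label{Kn2}
V(t)\ge\lambda(1-t^2),\qquad a^2\le\lambda(\max\zeta^2-1).
\end{equation}

We claim that
\begin{equation}\label{Veff}
V(t)\ge(1-t)(1+\lambda+\beta-t)=V_{(\lambda+\beta)/2}(t).
\end{equation}
Define $t_1\in(0,1]$ by $t_1^2=(1+\beta)/(1+\lambda)$. For $t\ge t_1$ we have $\lambda(1+t)\ge1+\lambda+\beta-t$, so \eqref{Veff} follows from \eqref{Kn2}. Also $a^2+V(t_1)\ge\lambda^2t_1^2$ by \eqref{Kn2}. For $t<t_1$, inequality \eqref{BM} then gives
\[
a^2+V(t)\ge\big(\sqrt{(1+\lambda)(1+\beta)}-t\big)^2\ge(1+\lambda)(1+\beta)-(2+\lambda+\beta)t+t^2 .
\]
As $a^2=\lambda\beta$, this is \eqref{Veff}.

Since $(\lambda+\beta)/2\ge a$, Lemma \ref{lemlarge} forces $\lambda+\beta<1$. Hence $\beta<1/2$ and $a^2\le\beta(1-\beta)$. By \eqref{Kn2}, $T_1$ contains a ball of radius $b=\sqrt{1+\beta}$. The $\rho$-mass of this ball is at most $\pi\beta(1-\beta)$.

Take $\mu=1/\log2$, so that $R^2=2$. Let $M$ be the value of $w$ at $|x|^2=1/6$, and put $\tilde w=\min\{w,M\}$. Then $\Delta\tilde w\le4$, and
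\begin{gather*}
M=\log_26-\tfrac56<1.752,\qquad\sup\tilde w_-=\mu\log\mu-\mu+1<0.0861,\\
\frac1\pi\int\tilde w=\int_{1/6}^2(\mu-y)\rd y>0.658,\qquad\frac1\pi\int\tilde w_+=\int_{1/6}^1(\mu-y)\rd y<0.717 .
\end{gather*}
By \eqref{L1}, $L[\tilde w]\le L:=0.087+0.717\sigma$ for small $r_0$.

Dilate once more, by $1/b$, so that the ball becomes $B(0;1)$. This divides $H$ by $b^{2+2\sigma}$ and masses by $b^2$. Since $\tilde w\le0$ outside $B(0;1)$, Lemma \ref{lemT} gives, for the value of $H$ before this dilation,
\[
\frac HK\ge(1+\beta)^\sigma f(\beta)\,\frac{\sigma+\tau/2}{\sigma+\tau L},\qquad f(\beta)=2\big(0.658(1+\beta)-1.752\,\beta(1-\beta)\big).
\]
The quadratic $f(\beta)=1.316-2.188\beta+3.504\beta^2$ is everywhere greater than $0.97$.
\begin{itemize}
\item If $\sigma\le1/2$, then $L\le0.4455$ and $\tau\ge1/2$. Hence $\frac{\sigma+\tau L}{\sigma+\tau/2}\le1-\frac23\cdot0.0545<0.97$.
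\item If $\sigma\ge1/2$, then $(1+\beta)^\sigma\ge1+0.4\beta$, so $(1+\beta)^\sigma f(\beta)\ge f(\beta)+0.38\beta>1.08$. On the other hand, \eqref{ratio} with $A_1=0.304$ and $A_2=0.413$ gives $\frac{\sigma+\tau L}{\sigma+\tau/2}<1.06$.
\end{itemize}
In both cases $H>K$, a contradiction. This completes the proof of Theorem \ref{thm2}(ii).\qed

\section{Optimality of scaling and of the constant}

\begin{proof}[Proof of Theorem \ref{thm1}, lower bounds]
Since $\Omega$ is nondecreasing, it suffices to consider small $\eta$.

\emph{Cases (ii) and (iii)(a).} Take $\rho=1+\eta\cos2\pi x_1$. Then $\|W_s*\rho\|_{L^p}\le\eta$. Testing $\rho-1$ against the $2\pi$-Lipschitz function $\cos2\pi x_1$ gives $d_\infty(\rho,1)\ge\eta/4\pi$.

\emph{Case (i).} We prescribe the potential first. Since $\|\Lambda^\alpha\psi_\epsilon\|_{L^\infty}\le\sum_k(2\pi|k|)^\alpha|\hat\psi(\epsilon k)|\lesssim\epsilon^{-d-\alpha}$, the measure
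\[
\rho=1+c\,\epsilon^{d+\alpha}\Lambda^\alpha\psi_\epsilon
\]
is in $\cM$ for a small fixed $c>0$. Its potential is $c(2\pi)^\alpha\epsilon^{d+\alpha}(\psi_\epsilon-1)$, which has $L^p$-norm $O(\epsilon^\kappa)$. Moreover, for small $\epsilon$,
\[
\int\psi_\epsilon\rd(\rho-1)=c\,\epsilon^{d+\alpha}\sum_k(2\pi|k|)^\alpha|\hat\psi(\epsilon k)|^2\gtrsim1 .
\]
If $d_\infty(\rho,1)\le\epsilon$, an optimal transport plan bounds the same integral by
\[
\|\nabla\psi_\epsilon\|_{L^\infty}\,|B(0;2\epsilon)|\,d_\infty(\rho,1)\lesssim\epsilon^{-1}d_\infty(\rho,1).
\]
So $d_\infty(\rho,1)\gtrsim\epsilon$ in any case. Take $\epsilon$ to be a small multiple of $\eta^{1/\kappa}$.

\emph{Case (iii)(b).} Here $\alpha=1-1/p$. For large $N$ take
\[
\rho=1-\frac1N\sum_{k\ge1}e^{-k/N}\sin2\pi kx_1\in\cM .
\]
The slab $S=\{\frac12\le x_1\le1\}$ has $|S_r|\le|S|+2r$ and
\[
\rho(S)-|S|=\frac1N\sum_{k\text{ odd}}\frac{e^{-k/N}}{\pi k}\gtrsim\frac{\log N}N .
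\]
By \eqref{Hall}, $d_\infty(\rho,1)\gtrsim N^{-1}\log N$. The potential is $-N^{-1}\sum_kk^{-\alpha}e^{-k/N}\sin2\pi kx_1$. Use $|\sin t|\le|t|$ for $k\le1/|x_1|$, and summation by parts for $k>1/|x_1|$. This gives
\[
|W_s*\rho|\lesssim N^{-1}\min\{N,|x_1|^{-1}\}^{1/p},\qquad\|W_s*\rho\|_{L^p}\le CN^{-1}(\log N)^{1/p}.
\]
Choose $N$ so that the last quantity equals $\eta$. Then $\log N\asymp|\log\eta|$, and $d_\infty(\rho,1)\gtrsim\eta|\log\eta|^{1-1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
We keep the notation of Section \ref{sec4}. Let $G_t\ge0$ be the Green function of $\Lambda^\alpha$ on $B(0;t)\subset\R^d$ with pole at $0$, extended by zero. Then $\int G_t=\phi_t(0)=\gamma t^\alpha$ and $\Lambda^\alpha G_t=\delta_0-\Pi_t$, where $\Pi_t$ is the exit distribution from the center. For $\alpha=2$ it is uniform on the sphere. For $\alpha<2$ it has the density \cite{BGR}
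\[
\Pi_t(x)=\frac{\Gamma(n)\sin\pi\sigma}{\pi^{n+1}}\,\frac{t^\alpha}{(|x|^2-t^2)^\sigma|x|^d}\,\chi_{\{|x|>t\}} .
\]
In both cases $\int_0^\infty\Pi_t\rd(t^d)$ has the constant density $\theta^d/\omega_d$; for $\alpha<2$ this is a beta integral. Put
\[
u_0=\omega_d\theta^{-d}\int_0^\theta G_t\rd(t^d).
\]
Then $u_0\ge0$, $\int u_0=K$ and $\Lambda^\alpha u_0=\omega_d\delta_0-f$, where $0\le f\le1$ and $f(x)\lesssim|x|^{-d-\alpha}$.

For small $r$, let $u$ be the periodization of $r^\alpha u_0(\cdot/r)$. Then $\Lambda^\alpha u\ge\omega_dr^d\delta_0-\lambda_r$ on $\bT^d$, with $\lambda_r=1+Cr^{d+\alpha}$. So $\rho=1+\lambda_r^{-1}\Lambda^\alpha u$ belongs to $\cM$. Its potential is $(2\pi)^\alpha\lambda_r^{-1}(u-\int u)$, and hence $\cH_s[\rho]\le(2\pi)^\alpha Kr^{d+\alpha}$.

Since $\rho$ has an atom of mass $\omega_dr^d/\lambda_r$, we have $d_\infty(\rho,1)\ge r\lambda_r^{-1/d}$. By (i) and (ii), $d_\infty(\rho,1)\le r$ for small $r$. Letting $r\to0$ proves the claim.
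\end{proof}

\section{Appendix: Two elementary inequalities}

\begin{lemma}\label{lemA1}
For $n\ge1$ and $0<\sigma\le1$,
\[
\frac{n+\sigma}{n+1}\,\Gamma(1+\sigma)\Gamma(1+\tau)\,\theta^{-2\sigma}\ge\sigma+\tau L_* .
\]
\end{lemma}
\begin{proof}
Euler's product formula gives
\[
\Gamma(1+\sigma)\Gamma(1+\tau)=\prod_{j\ge1}\Big(1+\frac{\sigma\tau}{j(j+1)}\Big)^{-1}\ge e^{-\sigma\tau}.
\]
The function $\log\theta^{2n}=\log\Gamma(n+\sigma)-\log\Gamma(\sigma)-\log\Gamma(n+1)$ is concave in $\sigma$. At $\sigma=1$ it vanishes and has derivative $\hh(n)$. Hence $\theta^{-2\sigma}\ge e^{\sigma\tau\hh(n)/n}$. Since $\hh(n)\le n$, the left side in the lemma is at least
\[
\Big(1-\frac\tau{n+1}\Big)e^{-\sigma\tau(1-\hh(n)/n)}\ge1-\frac\tau{n+1}-\sigma\tau\Big(1-\frac{\hh(n)}n\Big).
\]
This equals $\sigma+\tau L_*$, because $\hh(n+1)=\hh(n)+\frac1{n+1}$.
\end{proof}

\begin{lemma}\label{lemA2}
For every integer $d\ge1$, we have $\int_0^1t^2(\frac32-t)^{d-1}\rd t\ge\frac1{d+2}$.
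\end{lemma}
\begin{proof}
The difference of the two sides is $\int_0^{3/2}y^{d-1}f(y)\rd y$, where
\[
f(y)=(\tfrac32-y)^2\chi_{\{y>1/2\}}-y^2\chi_{\{y<1\}} .
\]
Direct computation shows that it vanishes for $d=1,2,3$. We may therefore subtract from $y^{d-1}$ its quadratic interpolant at $\frac12,\frac34,1$. The third derivative of $y^{d-1}$ is nonnegative, so the remainder is a nonnegative function times $(y-\frac12)(y-\frac34)(y-1)$. This cubic has the same sign as $f$, so the integral is nonnegative.
\end{proof}

\end{document}
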